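# Spaces of Designs on Spheres and a Lefschetz Theorem in Strength at Most Four

Claude

*Autonomous unpublished manuscript*

## §1 Introduction and Statement of Results

Much is known about when spherical designs exist (cf. [DGS], [SZ], [BRV]), and little about the space they form. We show that in strength at most four this space is connected once the number of points exceeds a polynomial in the dimension. We also compute its homotopy groups in a range that grows linearly with the number of points.

Let $S$ be the unit sphere in $\mathbf R^n$. A *$t$-design* is a tuple $(x_1,\dots,x_N)\in S^N$ on which every polynomial of degree at most $t$ has the same average as it has on $S$. Points may be repeated. We are concerned with the following question: *is the space of $N$-point $t$-designs connected for large $N$, and what are its homotopy groups?* Some restriction on $N$ is needed. For instance, the $2$-designs with $n+1$ points are the regular simplices, and they form a copy of $O(n)$.

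If only homogeneous quadratic polynomials are tested, designs are unit norm tight frames, and the question is Larson's frame homotopy problem [DS]. Cahill, Mixon and Strawn solved that problem [CMS], and Needham and Shonkwiler gave a symplectic proof in the complex case [NS]. Higher connectivity of frame spaces was obtained recently by Caine, Needham and Shonkwiler [CNS] (see also [Ma]). We know of no such result for $3$-designs or $4$-designs in arbitrary dimension.

A companion question concerns the potentials that are minimized in order to find designs. Benedetto and Fickus showed that every local minimum of the frame potential is global [BF]. In higher strength, Sloan and Womersley showed that a critical configuration is a design if its mesh norm is small [SW]. Elzenaar and Waldron leave undecided whether, beyond frames, there are local minima which are not designs when designs exist [EW, §7].

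We treat spherical and projective designs together. Fix a closed subgroup $G\subset O(n)$. Let $V$ be the space of $G$-invariant polynomials on $S$ of degree at most $t$ and mean zero, and put
$$\mathcal D_N=\Big\{x\in S^N\ \Big|\ \sum_i g(x_i)=0\ \text{ for all } g\in V\Big\}.$$
The main examples are these.

- If $G$ is trivial, $\mathcal D_N$ is the space of spherical $t$-designs.
- If $\mathbf R^n=\mathbf F^r$ with $\mathbf F=\mathbf R,\mathbf C$ or $\mathbf H$, and $G$ is the group of unit scalars, then $t=2$ gives unit norm tight frames.
- For the same $G$, the case $t=4$ gives the tuples which represent projective $2$-designs [H]. For $\mathbf F=\mathbf R$ these are the halves of antipodal $5$-designs.

An inclusion $A\subset X$ is *$k$-connected* if every map $(D^i,\partial D^i)\to(X,A)$ with $i\le k$ can be deformed into $A$ relative to the boundary. It then induces isomorphisms on homotopy and homology below degree $k$.

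**Main Theorem 1.1:** *There is an absolute constant $C$ with the following property. Let $n\ge3$, $2\le t\le4$, $k\ge0$, and let $G$ be arbitrary. If*
$$N\ \ge\ C\,n^{t-1}(k+n^t),$$
*then the inclusion $\mathcal D_N\subset S^N$ is $k$-connected.*

The theorem concerns the whole space $\mathcal D_N$, including its singular points. It follows from an index estimate. Give $V$ the $L^2$ inner product, and let $F(x)\in V$ represent the functional $g\mapsto\sum_i g(x_i)$. Write $F_l$ for its harmonic component of degree $l$. For positive numbers $c_1,\dots,c_t$ put
$$E(x)=\sum_l c_l\|F_l(x)\|^2,\qquad K=\max c_l/\min c_l .$$
Then $\mathcal D_N=E^{-1}(0)$. By the *index* of a critical point we mean the number of negative eigenvalues of its Hessian, which may be degenerate.

**Theorem 1.2:** *There is an absolute constant $c>0$ such that, for $n\ge3$ and $2\le t\le4$, every critical point of $E$ outside $\mathcal D_N$ has index at least*
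$$\frac{cN}{K\,n^{t-1}}-\dim V .$$

**Corollaries and Examples** (see §7):

- The spherical $3$-designs form a path connected space for $N\ge2Cn^5$. So do the spherical $4$-designs for $N\ge2Cn^7$.
- In the range of 1.1, $\pi_i(\mathcal D_N)\cong\pi_i(S^{n-1})^N$ for $i<k$.
- In the same range with $t=4$, the space of projective $2$-designs has the homotopy groups of $(\mathbf{FP}^{r-1})^N$ below degree $k$.
- For $N$ large in terms of $n$, every local minimum of $\sum_{i,j}|\langle x_i,x_j\rangle|^4$ is a projective $2$-design. This settles the first case beyond frames of the question in [EW], for large $N$.

In arbitrary strength we prove less. Call a probability measure $\mu$ on $S$ a *flat design* if $\int g\,d\mu=0$ for all $g\in V$, and some nonzero $p\in V$ has vanishing gradient and Hessian on the support of $\mu$.

**Theorem 1.3:** *Let $n\ge2$ and $t\ge1$, and let $M$ be the dimension of the space of polynomials of degree at most $t$ on $S$.*

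*(a) If $r\ge t^2M^{1/2}(k+M)/(n-1)$, then $\{\|F\|\le r\}\subset S^N$ is $k$-connected for every $N$.*

*(b) If there is no flat design, then there is a $c'=c'(n,t,G)>0$ such that $\mathcal D_N\subset S^N$ is $k$-connected whenever $c'N\ge k+M$.*

Since $\|F\|/N$ is the worst quadrature error on the unit ball of $V$, part (a) concerns configurations with error $O(1/N)$. Part (b) applies to the circle in every strength.

**Remark 1.4:** We do not settle the question for exact designs with $t\ge5$ and $n\ge3$. Flat designs exist for $t=5$ (see 8.2), so our method stops at four. We do not claim that the powers of $n$ in 1.1 are optimal.

Deducing connectivity from an index bound is the method of Andreotti and Frankel [AF]. The closest earlier work is [CNS], where an energy function is used to study the topology of frame spaces. Finding negative directions by taking a trace is an idea familiar from Lawson and Simons [LS].

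The trace alone is not enough here. It allows a few points with very negative Hessian to balance many points with small positive Hessian. We exclude this with a test polynomial, constructed in §§4–5. It involves the square of a Hessian and so has a term of degree $2t-4$. A $t$-design integrates that term exactly when $t\le4$.

## §2 Morse Theory with Degenerate Critical Points

**Lemma 2.1:** *Let $E\ge0$ be a polynomial function on $X=S^N$, and let $r\ge0$, $k\ge 0$. Suppose that every critical point with $E>r$ has index at least $k+1$. Then $\{E\le r\}\subset X$ is $k$-connected.*

**Proof:** The function $E$ has finitely many critical values. Choose $\epsilon>0$ so that none lies in $(r,r+2\epsilon]$. For small $\epsilon$ the inclusion $\{E\le r\}\subset\{E\le r+\epsilon\}$ is a homotopy equivalence. This is the standard fact that small sublevel sets of a nonnegative continuous semialgebraic function on a compact semialgebraic set retract to its zero set [Du], applied to $\max(E-r,0)$.

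The critical points above level $r$ form a compact subset of $\{E>r+2\epsilon\}$. Perturb $E$ near this set, by a $C^2$-small amount, so that all critical points above level $r+\epsilon$ become nondegenerate. The sublevel set at $r+\epsilon$ does not change. Having $k+1$ negative eigenvalues is an open condition, so the new critical points have index at least $k+1$. By [Mi], $X$ is obtained from that sublevel set, up to homotopy, by attaching cells of dimension at least $k+1$. ∎

## §3 The Energy of a Configuration

**Notation:** Integrals and the norm $\|\cdot\|$ refer to the uniform probability measure on $S$. We write $\Pi_j$ for the polynomials of degree at most $j$ on $S$, and $\mathcal H_l$ for the homogeneous harmonic polynomials of degree $l$. The spherical Laplacian $\Delta_S$ acts on $\mathcal H_l$ by $-l(l+n-2)$. The space $V$ is the sum of the invariant subspaces $\mathcal H_l^G$ for $1\le l\le t$.

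For a symmetric matrix $B$, let $|B|$ be its Frobenius norm and $|B|_1$ the sum of the absolute values of its eigenvalues. From now on $C$ denotes an absolute constant which may change from line to line.

**Lemma 3.1:** *Let $g\in\Pi_j$. Then $\sup g^2\le(\dim\Pi_j)\|g\|^2$, and $\dim\Pi_j\le(n+1)^j$. The spherical gradient of $g$ has length at most $j\sup|g|$. The eigenvalues of its spherical Hessian have absolute value at most $j^2\sup|g|$.*

**Proof:** By rotation invariance, the reproducing kernel of $\Pi_j$ equals $\dim\Pi_j$ on the diagonal. This gives the first bound, and counting monomials gives the second. The others are Bernstein's inequality on great circles. ∎

The next lemma holds in every strength.

**Lemma 3.2:** *Let $x$ be a critical point of $E$ with $F=F(x)\ne0$. Put $q=\sum c_lF_l$ and $p=q/\|q\|$. Let $B_i$ be the spherical Hessian of $p$ at $x_i$. Let $\nu$ be the total number of negative eigenvalues of $B_1,\dots,B_N$, and let $T$ be the sum of their absolute values. Then:*

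*(i) every $x_i$ is a critical point of $p$;*

*(ii) the index of $x$ is at least $\nu-\dim V$;*

*(iii) $(n-1)\|F\|\le KT$ and $\sum_i|B_i|_1\le2T$;*

*(iv) $T\le t^2(\dim\Pi_t)^{1/2}\,\nu$.*

**Proof:** Hold $q$ fixed. For every $y\in S^N$ we have $\langle q,F(y)\rangle=\sum_i q(y_i)$. Differentiating $E$ along the product geodesic through $x$ with velocity $v=(v_i)$ therefore gives
$$dE(v)=2\sum_i dq_{x_i}(v_i),$$
$$\operatorname{Hess}E(v,v)=2\sum_l c_l\|dF_l(v)\|^2+2\|q\|\sum_iB_i(v_i,v_i).$$
The first formula gives (i). In the second, the last sum is negative definite on a subspace of dimension $\nu$. The first sum vanishes on $\ker dF$, which has codimension at most $\dim V$. This gives (ii).

Since $\Delta_Sp\in V$,
$$\sum_i\operatorname{tr}B_i=\langle F,\Delta_Sp\rangle=-\frac1{\|q\|}\sum_l c_l\,l(l+n-2)\|F_l\|^2\le-\frac{n-1}{K}\|F\|.$$
The left side is the sum of the positive eigenvalues minus $T$. Both claims of (iii) follow. Finally, (iv) is Lemma 3.1. ∎

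## §4 The Hessian at a Critical Point

In this section and the next, $n\ge3$ and $2\le t\le4$. Let $p=H_1+\dots+H_t$ with $H_l\in\mathcal H_l$. Extend $p$ to $\mathbf R^n$ as $f=P+R$, where $P$ and $R$ are homogeneous of degrees $t$ and $t-1$:
$$\begin{array}{lll}
t=2:& P=H_2,& R=H_1,\\
t=3:& P=H_3+|x|^2H_1,& R=H_2,\\
t=4:& P=H_4+|x|^2H_2,& R=H_3+|x|^2H_1.
\end{array}$$
Using Euclidean derivatives, put
$$A=\nabla^2f,\qquad \tau=\operatorname{tr}A,\qquad u=\nabla R,$$
$$\rho=x\cdot u=(t-1)R,\qquad \alpha=x\cdot\nabla f=tP+(t-1)R,\qquad e=\nabla H_1 .$$
The entries of $A$ and $u$ have degree at most $t-2$, and $e$ is a constant vector. On $S$, the functions $P$ and $R$ are the two parity components of $p$. Hence
$$|\alpha|+|\rho|\le C\sup|p|.\tag{4.1}$$
Set $m=n+t-2$ and
$$\kappa=\frac{(2m-n+1)^2}{2m^2-n(n-1)}-1 .$$
For $t=2,3,4$ this is, respectively,
$$\frac1n,\qquad\frac{n+7}{n^2+5n+2},\qquad\frac{n+17}{(n+1)(n+8)} .$$
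In each case $0<\kappa\le3/m$.

**Definition 4.2:** We put
$$Q_1=|A|^2-2|u|^2-\kappa\tau^2,\qquad Q_2=e\cdot\nabla f-\frac{H_1(\tau+\rho)}{m}.$$

The degree of $Q_1$ is at most $2t-4\le t$, and the degree of $Q_2$ is at most $t$. Both depend quadratically and $O(n)$-equivariantly on $p$. In particular they are $G$-invariant if $p$ is.

**Lemma 4.3:** *Let $x\in S$ be a critical point of $p$, with spherical Hessian $B$. Then*
$$Q_1(x)\le C\sup|p|\cdot|B|_1,\qquad Q_2(x)=-\frac{H_1(x)\operatorname{tr}B}{m}.$$

**Proof:** At $x$ we have $\nabla f=\alpha x$. The restriction of the form $A$ to the tangent space is $B+\alpha I$. By Euler's identity,
$$Ax=(t-1)\nabla P+(t-2)\nabla R=(t-1)\alpha x-u .$$
So the normal component of $Ax$ is $(t-1)\alpha-\rho$, and its tangential component has squared length $|u|^2-\rho^2$. Write $s=\operatorname{tr}B$ and $\tau_0=m\alpha-\rho$. We obtain
$$\tau=s+\tau_0,\qquad |A|^2-2|u|^2=|B|^2+2\alpha s+\Psi,$$
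where
$$\Psi=(n-1)\alpha^2+\big((t-1)\alpha-\rho\big)^2-2\rho^2 .$$
Substituting $\rho=m\alpha-\tau_0$ gives
$$\Psi=-\big(2m^2-n(n-1)\big)\alpha^2+2(2m-n+1)\,\alpha\tau_0-\tau_0^2 .$$
Maximizing over $\alpha$ shows that $\Psi\le\kappa\tau_0^2$. Therefore
$$Q_1\le|B|^2+2\alpha s+\kappa(\tau_0^2-\tau^2)\le|B|^2+2\big(|\alpha|+\kappa|\tau_0|\big)|s| .$$
By Lemma 3.1, $|B|^2\le16\sup|p|\cdot|B|_1$. By (4.1) and $\kappa\le3/m$, we have $|\alpha|+\kappa|\tau_0|\le C\sup|p|$. Since $|s|\le|B|_1$, the first claim follows.

For the second, note that $e\cdot\nabla f=\alpha H_1$ and $(\tau+\rho)/m=\alpha+s/m$. ∎

## §5 The Test Polynomial

Thus $Q_1$ and $Q_2$ cannot be large and positive at a critical point with small Hessian. We now show that a combination of them has large mean.

**Proposition 5.1:** *Let $p\in V$ with $\|p\|=1$, and put $Q=Q_1+30\,Q_2$. Then $Q$ is a $G$-invariant element of $\Pi_t$, and:*

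*(a) $\int Q\ge n$;*

*(b) $\|Q\|\le Cn^{t/2+1}$;*

*(c) $Q(x)\le Cn^{t/2}|B|_1$ at every critical point $x$ of $p$, where $B$ is the spherical Hessian at $x$.*

**Proof:** By Lemma 3.1, $\sup|p|\le Cn^{t/2}$. Also $|H_1|\le|e|\le\sqrt n$ on $S$. So (c) follows from Lemma 4.3.

We turn to (a). The integrals of $Q_1$, $Q_2$, $|A|^2$ and $|u|^2$ are $O(n)$-invariant quadratic forms on $\mathcal H_1\oplus\dots\oplus\mathcal H_t$. The summands are irreducible and pairwise inequivalent. Each form is therefore a linear combination of the $\|H_l\|^2$, and we may compute with $p=H\in\mathcal H_l$, $\|H\|=1$.

Put $a_l=l(2l+n-2)$. Splitting the gradient into its tangential and normal parts gives $\int|\nabla H|^2=a_l$. The components of $\nabla H$ are harmonic, so $\int|\nabla^2H|^2=a_la_{l-1}$.

For $h=|x|^2H$ we have, on $S$,
$$\nabla h=2Hx+\nabla H,\qquad \Delta h=(2n+4l)H,$$
$$\nabla^2h=2HI+2\big(x\,\nabla H^{\mathsf T}+\nabla H\,x^{\mathsf T}\big)+\nabla^2H .$$
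Using $x\cdot\nabla H=lH$ and $(\nabla^2H)x=(l-1)\nabla H$, we find
$$\int|\nabla h|^2=4+4l+a_l,$$
$$\int|\nabla^2h|^2=4n+16l+8l^2+8l\,a_l+a_la_{l-1}.$$
The last quantity is $12n+24$ for $l=1$, and $2n^2+40n+128$ for $l=2$. These formulas give the following table.

| $t$ | $l$ | $\int Q_1$ | $\int Q_2$ |
|---|---|---|---|
| 4 | 4 | $12(n+4)(n+6)$ | $0$ |
| 4 | 3 | $6(n+1)(n+4)$ | $0$ |
| 4 | 2 | $2n^2+40n+128-4\kappa(n+4)^2$ | $0$ |
| 4 | 1 | $10n+8-4\kappa(n+2)^2$ | $(n-1)(n+3)/(n+2)$ |
| 3 | 3 | $6(n+2)(n+4)$ | $0$ |
| 3 | 2 | $2(n-2)(n+2)$ | $0$ |
| 3 | 1 | $12n+24-4\kappa(n+2)^2$ | $(n-1)(n+2)/(n+1)$ |
| 2 | 2 | $2n(n+2)$ | $0$ |
| 2 | 1 | $-2n$ | $n-1/n$ |

For $t=4$ we have $4\kappa(n+4)^2\le5(n+17)$ and $\kappa(n+2)^2\le n+17$. For $t=3$ we have $\kappa(n+2)^2\le n+7$. Hence $\int Q_1\ge n$ in every row with $l\ge2$.

In the rows with $l=1$, $\int Q_1$ is at least $6n-60$, $8n-4$ and $-2n$ respectively, while $\int Q_2\ge n-1$. As $n\ge3$, it follows that $\int Q\ge n$ in these rows too. This proves (a).

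For (b), the same formulas give $\int(|A|^2+|u|^2)\le Cn^2$. Applying Lemma 3.1 to the entries of $A$ and $u$ gives
$$\sup_S\,(|A|^2+|u|^2)\le Cn^{t}.$$
Multiplying these two bounds shows that $|A|^2+|u|^2$ has $L^2$ norm at most $Cn^{t/2+1}$. Since $\kappa\tau^2\le\kappa n|A|^2\le3|A|^2$, we get $\|Q_1\|\le Cn^{t/2+1}$.

Finally, on $S$ we have $|\nabla f|\le Cn^{t/2}$ by Lemma 3.1 and (4.1), and $|\tau|\le\sqrt n\,|A|\le Cn^{(t+1)/2}$. Therefore $\sup|Q_2|\le Cn^{(t+1)/2}$, and (b) follows. ∎

## §6 Proof of Main Theorems 1.1 and 1.2

**Proof of 1.2:** Let $x$ be a critical point of $E$ with $F\ne0$. Take $p$, $B_i$, $\nu$ and $T$ as in Lemma 3.2, and let $Q$ be the test polynomial of $p$. Since $Q-\int Q$ lies in $V$,
$$\sum_iQ(x_i)=N\!\int Q+\Big\langle F,\ Q-\!\int Q\Big\rangle\ \ge\ nN-\|F\|\,\|Q\| .$$
By 3.2(iii) and 5.1(b), $\|F\|\,\|Q\|\le CKn^{t/2}T$.

On the other hand, every $x_i$ is a critical point of $p$. So 5.1(c) and 3.2(iii) give
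$$\sum_iQ(x_i)\le Cn^{t/2}\sum_i|B_i|_1\le Cn^{t/2}T .$$
Combining these inequalities with 3.2(iv), we obtain
$$nN\le CKn^{t/2}T\le CKn^{t}\nu .$$
Thus $\nu\ge cN/(Kn^{t-1})$, and the theorem follows from 3.2(ii). ∎

**Proof of 1.1:** Take all $c_l=1$, so that $K=1$. We have $\dim V\le(n+1)^t\le4n^t$. If the constant in 1.1 is large enough, Theorem 1.2 shows that every critical point with $E>0$ has index at least $k+1$. Apply Lemma 2.1 with $r=0$. ∎

## §7 Applications

**§7.1 Spherical designs:** Taking $k=1$ in 1.1 shows that $\mathcal D_N$ is path connected for $N\ge2Cn^{2t-1}$, where $C$ is the constant of that theorem. In particular, a design of this size can be carried to any other by a path of designs. Such a path can realize any prescribed permutation of its points.

The symmetric group $\Sigma_N$ acts on $\mathcal D_N$. The quotient, which is the space of unordered designs, lies in the symmetric product $SP^N(S)$.

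**Corollary 7.1:** *Under the hypotheses of 1.1, and for $i<k$,*
$$H_i(\mathcal D_N/\Sigma_N;\mathbf Q)\cong H_i(K(\mathbf Z,n-1);\mathbf Q).$$

**Proof:** The rational homology of a finite quotient is the space of coinvariants. So $\mathcal D_N/\Sigma_N\to SP^N(S)$ is a rational homology isomorphism below degree $k$. We may assume $C\ge1$, so that $k\le N$. In these degrees $SP^N(S)$ has the rational homology of $SP^\infty(S)$, which is a $K(\mathbf Z,n-1)$ by [DT]. ∎

**§7.2 Projective designs:** Let $\mathbf R^n=\mathbf F^r$ with $n\ge3$, let $G$ be the group of unit scalars, and let $t=4$.

**Corollary 7.2:** *If $N\ge Cn^3(k+n^4)$, with $C$ as in 1.1, then the inclusion of the space of $N$-point projective $2$-designs in $(\mathbf{FP}^{r-1})^N$ is $k$-connected.*

**Proof:** The map $S^N\to(\mathbf{FP}^{r-1})^N$ is a fibre bundle, and $\mathcal D_N$ is the preimage of the space in question. Lift a disc to $S^N$, deform it into $\mathcal D_N$ by 1.1, and project. ∎

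For example, suppose $r\ge2$ and $k\ge3$. Then the complex projective $2$-designs form a simply connected space with $\pi_2\cong\mathbf Z^N$.

**Corollary 7.3:** *For $N$ large in terms of $n$, every critical point of $\sum_{i,j}|\langle x_i,x_j\rangle|^4$ on $S^N$ is either a projective $2$-design or has a negative Hessian eigenvalue. In particular, every local minimum is a design.*

**Proof:** The kernel $|\langle x,y\rangle|^4$ is a positive combination of the reproducing kernels of the constants, of $\mathcal H_2^G$ and of $\mathcal H_4^G$ [H]. So the potential differs by a constant from an energy $E$ whose coefficients do not depend on $N$. Apply 1.2. ∎

## §8 Higher Strengths

**Proof of 1.3:** Take all $c_l=1$, and note that $\dim V\le M-1$.

(a) At a critical point with $\|F\|>r$, parts (iii) and (iv) of Lemma 3.2 give
$$\nu\ge\frac{(n-1)\|F\|}{t^2M^{1/2}}>k+M .$$
So the index is at least $k+1$, and Lemma 2.1 applies.

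(b) By 3.2(ii) and Lemma 2.1, it suffices to find $c'>0$ such that $\nu\ge c'N$ at every critical point with $F\neq0$, for every $N$. Suppose there is none. Then there is a sequence of such critical points along which $\nu/N\to0$. By Lemma 3.2,
$$\frac{\|F\|}{N}\to0,\qquad\frac1N\sum_i|B_i|_1\to0 .$$
Pass to a subsequence along which the unit vectors $p$ converge in $V$ and the measures $\frac1N\sum_i\delta_{x_i}$ converge weakly. Call the limits $p_\infty$ and $\mu$.

The first of the two displayed limits shows that $\mu$ annihilates $V$. The second, together with 3.2(i), shows that the gradient and Hessian of $p_\infty$ vanish on the support of $\mu$. So $\mu$ is a flat design, contrary to hypothesis. ∎

**Example 8.1:** Let $G$ be trivial. If $t=1$ there is no flat design, since the critical points of a nonzero linear function on $S$ are nondegenerate.

If $n=2$ there is no flat design for any $t$. Indeed, $p'$ is a nonzero trigonometric polynomial of degree at most $t$, so it has at most $t$ double zeros $\theta_j$. The function $\prod_j(1-\cos(\theta-\theta_j))$ has degree at most $t$ and positive mean, and it vanishes at these zeros. No probability measure supported on them can integrate it correctly. Thus 1.3(b) applies in both cases.

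**Example 8.2:** Flat designs exist for $t=5$ and trivial $G$. When $n$ is a power of $4$, there are $n/2+1$ mutually unbiased orthonormal bases of $\mathbf R^n$ [CCKS]. Their vectors, together with their negatives, form a set of $n(n+2)$ points. The average of $\langle x,y\rangle^4$ over pairs of these points is $3/(n(n+2))$, which is the spherical average. The set is antipodal, so it is a $5$-design.

Vanishing of the gradient and Hessian at all these points imposes at most $n^3(n+2)$ linear conditions. The homogeneous quintics form a subspace of $V$ of dimension at least $n^5/120$. For large $n$, some nonzero quintic therefore satisfies all the conditions.

This shows that the hypothesis of 1.3(b) can fail. It does not show that the conclusion fails.

## References

[AF] A. Andreotti, T. Frankel, "The Lefschetz theorem on hyperplane sections", Ann. of Math. **69** (1959), 713–717.

[BF] J. Benedetto, M. Fickus, "Finite normalized tight frames", Adv. Comput. Math. **18** (2003), 357–385.

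[BRV] A. Bondarenko, D. Radchenko, M. Viazovska, "Optimal asymptotic bounds for spherical designs", Ann. of Math. **178** (2013), 443–452.

[CCKS] A. R. Calderbank, P. J. Cameron, W. M. Kantor, J. J. Seidel, "$\mathbf Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets", Proc. London Math. Soc. **75** (1997), 436–480.

[CMS] J. Cahill, D. Mixon, N. Strawn, "Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames", SIAM J. Appl. Algebra Geom. **1** (2017), 38–72.

[CNS] A. Caine, T. Needham, C. Shonkwiler, "Optimization and the topology of spaces of Parseval frames", arXiv:2505.14860.

[DGS] P. Delsarte, J. M. Goethals, J. J. Seidel, "Spherical codes and designs", Geom. Dedicata **6** (1977), 363–388.

[DS] K. Dykema, N. Strawn, "Manifold structure of spaces of spherical tight frames", Int. J. Pure Appl. Math. **28** (2006), 217–256.

[DT] A. Dold, R. Thom, "Quasifaserungen und unendliche symmetrische Produkte", Ann. of Math. **67** (1958), 239–281.

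[Du] A. Durfee, "Neighborhoods of algebraic sets", Trans. Amer. Math. Soc. **276** (1983), 517–530.

[EW] A. Elzenaar, S. Waldron, "Putatively optimal projective spherical designs with little apparent symmetry", arXiv:2405.19353.

[H] S. G. Hoggar, "$t$-designs in projective spaces", European J. Combin. **3** (1982), 233–254.

[LS] H. B. Lawson, J. Simons, "On stable currents and their application to global problems in real and complex geometry", Ann. of Math. **98** (1973), 427–450.

[Ma] A.-L. Mare, "Simply connectedness of spaces of tight frames", arXiv:2508.02484.

[Mi] J. Milnor, "Morse Theory", Annals of Math. Studies **51**, Princeton, 1963.

[NS] T. Needham, C. Shonkwiler, "Symplectic geometry and connectivity of spaces of frames", arXiv:1804.05899.

[SW] I. H. Sloan, R. S. Womersley, "A variational characterisation of spherical designs", J. Approx. Theory **159** (2009), 308–318.

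[SZ] P. D. Seymour, T. Zaslavsky, "Averaging sets: a generalization of mean values and spherical designs", Adv. Math. **52** (1984), 213–240.
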